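# Nuclear Quadrupole Limit to the Coherence of Microwave-Controlled Donor Qubits in ZnO, and How to Remove It

Claude

*Autonomous unpublished manuscript*

## Abstract

Donor spins in ZnO have recently been brought under microwave control, but their Hahn echo decays in about 200 ns at 0.3 T, compared with 50 µs at 5 T. The difference has been tentatively attributed to unidentified electron spins. Here we show theoretically that the $^{67}$Zn nuclei of the host produce a decay on this time scale and with this field dependence. When the field is tilted from the $c$ axis, the nuclear quadrupole interaction makes the hyperfine field oscillate. We derive non-perturbative upper and lower bounds on the resulting echo. With published material constants, a tilt of $13^\circ$ inferred from the experiment, and no fitted parameter, they give $0.32\le T_2\le0.40$ µs in an otherwise perfect crystal. The same Hamiltonian leaves more than 98% of the echo intact at 5 T, for every delay and field direction. We then derive two ways to remove the decay. At higher field, the response to any microwave waveform equals that of a static ensemble, up to an error that is independent of the delays and falls as $B^{-4}$. At 3.4 T this error is below 0.6% for a Hahn sequence. At the original field, ideal refocusing pulses spaced by 60 ns retain more than 99.5% of the coherence for any number of pulses.

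## I. Introduction

Shallow donors in ZnO couple an electron spin to a bright bound-exciton transition. Their spin lifetimes approach a second [1], single donors have been isolated [2], and an all-optical echo at 5 T has given $T_2=50\pm13$ µs [3]. Earlier theory placed the limit set by the natural $^{67}$Zn bath at hundreds of microseconds, through nuclear spectral diffusion [3,4].

Hansen *et al.* recently achieved full microwave rotations of In donors near 0.3 T [5]. They found the expected $T_2^*=17$ ns, but a Hahn-echo time of only 200–240 ns. This time did not change on cooling or on halving the refocusing angle, and Al donors in unimplanted material gave similar values. The authors left the origin open. They favored a bath of electron spins and argued that the nuclei do not set the limit. The answer matters in practice, because an impurity bath and a property of the lattice call for different remedies.

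Quadrupolar nuclei are a known cause of echo modulation [6,7]. In III–V quantum dots they cause field- and angle-dependent decoherence, which higher fields and pulse trains can suppress [8–12]. Field gradients have also been included in numerical studies of deep defects in ZnO [13]. To our knowledge, the mechanism has not been applied to the donor echo. Weak-coupling formulas are not adequate there, because the strongest hyperfine couplings exceed the nuclear Larmor frequency and bring nuclear levels into near-degeneracy.

In this work, we bound the donor coherence without expanding in either the hyperfine or the quadrupole coupling. A single commutator controls all of the bounds. We first use it to bracket the low-field echo time and compare with Ref. [5]. We then show that a higher field, or a sufficiently dense pulse train, removes the decay at all times. The inequalities are exact for the Hamiltonian of Sec. II, and the numbers follow from closed-form expressions. We report no new measurements or simulations.

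## II. Spin System and Nuclear Environment

Each Zn site $j$ independently carries a $^{67}$Zn nucleus ($I=5/2$) with probability $f=0.041$. In the rotating frame, with $\hbar=1$ and the field $B$ along $z$,

$$
H=\Delta S_z+\tfrac12\big[\Omega(t)|{\uparrow}\rangle\langle{\downarrow}|+\text{h.c.}\big]+\sum_{j\ \text{occupied}}\big(h_j+A_jS_zI_j^z\big),\qquad h_j=-\omega I_j^z+Q_j. \tag{1}
$$

Here $\Omega(t)$ is the microwave drive, $A_j$ is the contact hyperfine coupling, $\omega=\gamma B$ is the nuclear Larmor frequency, and $Q_j$ is the quadrupole interaction. The donor nucleus only shifts the detuning $\Delta$. We take the Zn nuclei to be unpolarized.

The general bounds below hold for arbitrary site-dependent $Q_j$. In the undistorted wurtzite lattice,

$$
Q_j=P\left(I_c^2-\tfrac{35}{12}\right),\qquad I_c=I^z\cos\theta+I^x\sin\theta, \tag{2}
$$

where $\theta$ is the angle between the field and the $c$ axis. The measured coupling $e^2qQ/h=2.40$ MHz [14] gives $P/2\pi=(3/40)\,e^2qQ/h=0.180$ MHz.

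The remaining inputs are as follows.

- With $\gamma/2\pi=2.668$ MHz/T, the field of 318.6 mT used in Ref. [5] gives $\omega/2\pi=0.850$ MHz.
- The variance of the hyperfine shift is $\sigma^2=\frac{35}{12}f\sum_jA_j^2$. As in Ref. [5], we attribute the Gaussian Ramsey decay to this shift, so that $\sigma=\sqrt2/T_2^*=2\pi\times13.2$ MHz.
- The couplings follow a hydrogenic envelope with Bohr radius $a=1.7$ nm [3]. We also check $a=1.4$ nm.
- Reference [5] identifies a nearly aligned mounting, measured at 8.33 GHz, which differs by about $13^\circ$ from the mounting used for its spectra at 8.20 GHz. Its main coherence data were also taken at 8.20 GHz. We therefore adopt $\theta=13^\circ$. This angle is our inference and was not measured directly.

Equation (1) omits nuclear dipolar couplings, anisotropic hyperfine terms, and electron–nuclear flip-flops. The last of these enter at second order, on the scale $\sigma^2/\omega_e\approx2\pi\times20$ kHz, where $\omega_e$ is the electron splitting. We expect the omitted terms to matter only well beyond a microsecond.

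We write $\mathrm{tr}$ for the trace normalized to $\mathrm{tr}\,1=1$, $\|X\|^2=\mathrm{tr}\,X^\dagger X$, and $\|X\|_\infty$ for the operator norm.

Depending on the electron state, nucleus $j$ evolves under $h_j^\pm=h_j\pm A_jI_j^z/2$. During a sequence of instantaneous $\pi$ pulses, the two electron branches apply propagators $W_j$ and $W_j'$ to it. The ensemble echo amplitude $L$ then obeys (App. A)

$$
e^{-1.044\chi}\le L\le e^{-0.959\chi},\qquad \chi=\frac f2\sum_j\|W_j-W_j'\|^2 . \tag{3}
$$

The two branches of a Hahn echo differ only if $h_j^+$ and $h_j^-$ fail to commute. We therefore define

$$
C_j=[h_j^+,h_j^-]=A_j[I_j^z,Q_j],\qquad M=f\sum_j\|C_j\|^2,\qquad T_Q=(32/M)^{1/4}. \tag{4}
$$

For the lattice tensor of Eq. (2), the donor wave function enters $M$ only through the measured $\sigma$ (App. C):

$$
M=\frac{32}{5}\sigma^2P^2\sin^2\theta,\qquad T_Q=\left(\frac52\right)^{1/4}\sqrt{\frac{T_2^*}{P\sin\theta}}=\frac{0.154\ \mu\text{s}}{\sqrt{\sin\theta}}. \tag{5}
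$$

## III. Spin Coherence at Low Field

For a Hahn echo with total free evolution time $\tau$, we show in App. B that

$$
\left(\frac{\tau}{T_Q}\right)^4\big[1-u(\tau)\big]_+^2\;\le\;\chi(\tau)\;\le\;\left(\frac{\tau}{T_Q}\right)^4, \tag{6}
$$

where $[x]_+=\max(x,0)$ and

$$
u(\tau)=\frac{\tau^2}{96}\left[\Lambda_-^2+\left(\Lambda_++\frac{\Gamma\tau}{2}\right)^2\right].
$$

The coefficients are

$$
\Lambda_\pm^2=\frac fM\sum_j\big\|[h_j^\pm,C_j]\big\|^2,\qquad \Gamma^2=\frac fM\sum_j\|C_j\|_\infty^2\|C_j\|^2 . \tag{7}
$$

Equation (6) holds at all times and all coupling strengths, including at nuclear level crossings.

At $\theta=13^\circ$, Eq. (5) gives $T_Q=0.325$ µs. The upper bound on $\chi$ keeps $L$ above $1/e$ until 0.32 µs. The lower bound gives $L\le0.35$ at 0.40 µs (App. C). The time at which the echo first reaches $1/e$ therefore satisfies

$$
0.32\ \mu\text{s}\le T_2\le0.40\ \mu\text{s}. \tag{8}
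$$

This result depends weakly on the uncertain inputs. For $a=1.4$ nm, the lower limit is unchanged and $L\le0.46$ at 0.40 µs. Varying $\theta$ from $5^\circ$ to $25^\circ$ moves $T_Q$ only from 0.52 to 0.24 µs. The lattice nuclei alone thus account for at least a factor of 125 of the 250-fold gap between Refs. [3] and [5].

The mechanism is consistent with the three control experiments of Ref. [5].

1. **Temperature.** The nuclear splittings correspond to less than 1 mK, so cooling from 7 K to 1.7 K has no effect.
2. **Refocusing angle.** A short refocusing pulse of angle $\beta$ multiplies the echo by $\sin^2(\beta/2)$ and leaves its dependence on $\tau$ unchanged.
3. **Donor species.** Al and In donors sample the same Zn lattice, with or without implantation. The measured Al values are 120–440 ns.

An electron bath, by comparison, would have to be very dense. For randomly placed spins that flip independently of their positions, the echo cannot decay faster than the static dipolar dephasing rate [15]. That rate equals the instantaneous-diffusion rate for a $\pi$ pulse. The density of about $6\times10^{18}$ cm$^{-3}$ that Ref. [5] found implausible for instantaneous diffusion is therefore also the minimum needed for this kind of spectral diffusion.

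The agreement with experiment is not complete. The measured In values lie a factor of 1.3–2 below Eq. (8). They come from exponential fits, whereas Eq. (6) begins quartically. The pulses add about 40 ns that $\tau$ does not count. A uniform lattice also cannot explain the variation between Al spots.

Field gradients created by the donor itself may supply part of the difference. Write $Q_j=\bar Q+\delta Q_j$, where $\bar Q$ is the mean weighted by $A_j^2$. The threefold symmetry of the donor site makes $\bar Q$ axial, with some strength $\bar P$, and (App. C)

$$
M=\frac{32}{5}\sigma^2\bar P^2\sin^2\theta+f\sum_jA_j^2\big\|[I_j^z,\delta Q_j]\big\|^2 . \tag{9}
$$

At fixed $\bar P$, local gradients can only shorten $T_Q$. As an illustration, randomly oriented gradients of 40% of the lattice value give $T_Q=0.24$ µs at $13^\circ$ and 0.27 µs at perfect alignment.

Aligning the field removes the decay exactly in the undistorted lattice, but it may therefore help little in a real sample. We next give two remedies that do not rely on alignment.

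## IV. Microwave Control Beyond the Quadrupole Limit

### A. Arbitrary Pulses at Higher Field

Let $w$ be the largest spectral width of any $Q_j$, so that $w=6P$ for Eq. (2), and let $A_{\max}=\max_j|A_j|$. When $\omega>w+A_{\max}/2$, no nuclear levels can cross. We then define

$$
\eta=\frac{M}{\left[(\omega-w)^2-A_{\max}^2/4\right]^2}. \tag{10}
$$

In App. D we show that the Hahn echo satisfies

$$
\chi(\tau)\le8\eta\qquad\text{for every }\tau. \tag{11}
$$

The constant 8 is attained in the limit of high field and small tilt. The $B^{-4}$ scaling is familiar from weak-coupling theory. Equation (11) makes it a bound at finite field.

Instantaneous pulses are a poor description of present experiments, in which the Rabi frequency is less than three times $\sigma$ [5]. At higher field, however, the result extends to any drive. Consider an electron prepared in $|{\uparrow}\rangle$ or $|{\downarrow}\rangle$ and driven by an arbitrary waveform of total area $\Phi=\int|\Omega(t)|\,dt$. The final spin population $p$ obeys

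$$
|p-p_0|\le\tfrac14\Phi(\Phi+1)\,\eta . \tag{12}
$$

Here $p_0$ is the population that the same waveform produces in an ensemble of isolated spins with static detunings. The distribution of these detunings does not depend on the waveform.

The right side of Eq. (12) contains neither the delays nor the Rabi frequency. The echo of a static ensemble does not decay with delay, even for imperfect pulses. Equation (12) therefore limits the decay under realistic driving. It also bounds the error made by designing composite pulses for static detunings alone.

**Table I.** Bounds valid for every delay, for the lattice tensor and $A_{\max}/2\pi=3.6$ MHz (App. C). The fifth column is Eq. (12) for a Hahn sequence, $\Phi=2\pi$. A dash means that the bound is uninformative.

| $B$ (T) | Frequency (GHz) | $\eta$ at $13^\circ$ | $L$ at $13^\circ$ | $\lvert p-p_0\rvert$ at $13^\circ$ | $L$ at any $\theta$ |
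|---|---|---|---|---|---|
| 1.5 | 41 | $6.6\times10^{-2}$ | $>0.57$ | – | – |
| 2.0 | 55 | $8.3\times10^{-3}$ | $>0.93$ | $<0.10$ | $>0.25$ |
| 3.4 | 93 | $5.0\times10^{-4}$ | $>0.995$ | $<0.006$ | $>0.92$ |
| 5.0 | 137 | $8.5\times10^{-5}$ | $>0.999$ | $<0.001$ | $>0.98$ |

The last entry of Table I covers the optical experiment [3], which used 5 T and $\theta=90^\circ$. One Hamiltonian thus gives a sub-microsecond decay in Ref. [5] and less than 2% loss in Ref. [3]. The 50 µs decay in the latter comes from interactions outside Eq. (1).

The remedy tolerates strong local gradients. Suppose that they increase $M$ tenfold, giving $T_Q=0.18$ µs, and raise $w/2\pi$ to 2 MHz. At 3.4 T, Eq. (11) still gives $L>0.93$ at all delays.

### B. Pulse Trains at Low Field

At 0.32 T the nuclear levels can cross, and Eq. (11) does not apply. Consider instead $N$ ideal $\pi$ pulses at times $(k-\frac12)\delta$, $k=1,\dots,N$, with readout at $N\delta$. This is the Carr–Purcell–Meiboom–Gill (CPMG) timing. Let $D=5\omega+w$, which bounds the spectral width of every $h_j$. For $D\delta<\pi$ and every $N$, we show in App. E that

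$$
\chi_N\le\frac{\chi_1}{\cos^2(D\delta/2)}\le\frac{(\delta/T_Q)^4}{\cos^2(D\delta/2)}, \tag{13}
$$

where $\chi_1$ is the Hahn-echo value at $\tau=\delta$. The loss in an arbitrarily long train is at most a fixed multiple of the loss in a single echo. The condition on $\delta$ does not involve the hyperfine couplings, and no gap between nuclear levels is required.

Coherence plateaus of this kind were derived by Khodjasteh *et al.* for Gaussian noise and weakly coupled baths [16]. A closed CPMG formula is also known for spin-1/2 nuclei [17]. Equation (13) holds for any nuclear spin and any coupling strength, with $5\omega$ replaced by $2I\omega$. It also differs from general decoupling bounds such as Ref. [18], which depend on the total duration and on the norm of the full bath Hamiltonian.

For the conditions of Ref. [5], $D/2\pi=5.33$ MHz, so the spacing must be below 93 ns. Equation (13) gives

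$$
L>0.995\quad(\delta=60\ \text{ns}),\qquad L>0.92\quad(\delta=80\ \text{ns}) \tag{14}
$$

for all $N$. At $\delta=60$ ns, $L$ remains above 0.92 for any field direction in the undistorted lattice. It also remains above 0.92 for the strongly distorted example of Sec. IV A.

Unlike Eq. (12), this result assumes ideal pulses. The resonator of Ref. [5] gives $\pi$ pulses of 14 ns or longer, and heating limited it to three refocusing pulses. Equation (14) is therefore a target for an improved resonator. The higher-field route needs only one refocusing pulse.

## V. Conclusions

We have shown that the $^{67}$Zn quadrupole interaction limits the Hahn echo of ZnO donors to 0.32–0.40 µs under the inferred conditions of the first microwave experiment. The same interaction is negligible at 5 T. This accounts for most of the gap between the two measured coherence times without an additional spin bath. A remaining factor of up to two is not established here and may come from local gradients or other noise.

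Within the same model, we have proved that the decay can be removed for all times, either by working at a few tesla with pulses of finite amplitude or by using a dense train of ideal pulses. The coherence time would then be set by slower processes, such as those seen at 5 T.

The explanation can be tested directly. The lattice contribution to $T_Q$ scales as $(\sin\theta)^{-1/2}$ and as $f^{-1/4}$, and the fast decay should largely disappear by 2 T at any cryogenic temperature. A 200 ns decay that persisted at 3.4 T in the same sample would point to a different dominant mechanism.

## Appendix A: Isotope Average

We work with any finite set of sites. All bounds are uniform in its size.

For unpolarized nuclei, the echo factorizes over nuclei [6], and a static detuning cancels between the two branches. Averaging over the occupations gives

$$
L=\prod_j\big|1-f+fL_j\big|,\qquad L_j=\mathrm{tr}\,W_j'^\dagger W_j .
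$$

Set $\ell_j=1-\mathrm{Re}\,L_j=\frac12\|W_j-W_j'\|^2\in[0,2]$, so that $\chi=f\sum_j\ell_j$.

Each factor is at least its real part, $1-f\ell_j$. By convexity, $-\ln(1-x)\le\kappa x$ on $[0,2f]$, where $\kappa=-\ln(1-2f)/(2f)<1.044$. This gives the lower bound in Eq. (3).

Since $|L_j|\le1$, we have $|1-L_j|^2\le2\ell_j$. Hence

$$
|1-f+fL_j|^2=1-2f\ell_j+f^2|1-L_j|^2\le e^{-2f(1-f)\ell_j},
$$

which gives the upper bound.

## Appendix B: Hahn-Echo Bounds

We drop the site index and set $t=\tau/2$ and $U_\pm(s)=e^{-ih^\pm s}$. For a Hahn echo, $2\ell=\|[U_+(t),U_-(t)]\|^2$.

The maps $\mathrm{ad}_\pm X=[h^\pm,X]$ are self-adjoint for the inner product $\langle X,X'\rangle=\mathrm{tr}\,X^\dagger X'$. Define $F_\pm=\mathrm{sinc}(t\,\mathrm{ad}_\pm/2)$, where $\mathrm{sinc}\,x=\sin x/x$. These maps are contractions and satisfy

$$
0\le1-F_\pm\le\frac{t^2}{24}\,\mathrm{ad}_\pm^2 . \tag{B1}
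$$

Taking matrix elements in the eigenbasis of $h^+$ gives $\|[U_+(t),X]\|=t\|F_+\,\mathrm{ad}_+X\|$ for any $X$. Duhamel's formula gives $\mathrm{ad}_+U_-(t)=-itZ'$, with

$$
Z'=\frac1t\int_0^tU_-(t-s)\,C\,U_-(s)\,ds=U_-(t/2)\,(F_-C)\,U_-(t/2).
$$

Therefore

$$
\sqrt{2\ell}=t^2\|F_+Z'\|\le t^2\|C\| . \tag{B2}
$$

Summing over sites gives the upper bound in Eq. (6).

For the lower bound, assume $C\ne0$ and define

$$
Z=U_-(t/2)\,C\,U_-(t/2),\qquad \lambda_\pm=\|\mathrm{ad}_\pm C\|/\|C\| .
$$

Duhamel's formula also gives $\|\mathrm{ad}_+U_-(s)\|_\infty\le s\|C\|_\infty$. By the product rule, for $0\le s\le t$,

$$
\big\|\mathrm{ad}_+\big[U_-(t-s)\,C\,U_-(s)\big]\big\|\le\big(\lambda_++t\|C\|_\infty\big)\|C\| . \tag{B3}
$$

The same bound therefore holds for $\|\mathrm{ad}_+Z\|$ and $\|\mathrm{ad}_+Z'\|$.

Since $\|Z\|=\|C\|$ and $\langle Z,Z'\rangle=\langle C,F_-C\rangle$,

$$
\|C\|\,\|F_+Z'\|\ge\mathrm{Re}\langle Z,F_+Z'\rangle=\langle C,F_-C\rangle-\mathrm{Re}\langle Z,(1-F_+)Z'\rangle .
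$$

By Eq. (B1), the first term on the right is at least $\|C\|^2(1-t^2\lambda_-^2/24)$. The Cauchy–Schwarz inequality for the positive form $1-F_+$ bounds the magnitude of the second by $(t^2/24)\|\mathrm{ad}_+Z\|\|\mathrm{ad}_+Z'\|$. With Eqs. (B2) and (B3), this yields

$$
\ell_j\ge\frac{t^4}{2}\|C_j\|^2[1-u_j]_+^2,\qquad u_j=\frac{t^2}{24}\Big[\lambda_{j,-}^2+\big(\lambda_{j,+}+t\|C_j\|_\infty\big)^2\Big].
$$

Now average over sites with the weights $f\|C_j\|^2/M$. Minkowski's inequality shows that the mean of $u_j$ is at most $u(\tau)$. The function $[1-x]_+^2$ is convex and nonincreasing, so Jensen's inequality gives the lower bound in Eq. (6).

## Appendix C: Lattice Sums

For Eq. (2), $[I^z,I_c]=iI^y\sin\theta$. Hence $C_j=iA_jP\sin\theta\,Y$, where $Y=I_cI^y+I^yI_c$.

In the eigenbasis of $I_c$, the operator $Y$ connects only neighboring levels, with

$$
|Y_{m+1,m}|^2=\tfrac14(2m+1)^2\left[\tfrac{35}{4}-m(m+1)\right]=20,\ 8,\ 0,\ 8,\ 20
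$$

for $m=-5/2,\dots,3/2$. It splits into two $3\times3$ blocks with eigenvalues $0$ and $\pm\sqrt{28}$. Consequently,

$$
\|Y\|^2=\frac{56}{3},\qquad\|Y\|_\infty^2=28,\qquad\|[I_c^2,Y]\|^2=\frac{88}{7}\|Y\|^2 .
$$

The first identity, together with $f\sum_jA_j^2=\frac{12}{35}\sigma^2$, gives Eq. (5).

In the eigenbasis of $I^z$, we have $Y=\cos\theta\,\{I^z,I^y\}+\sin\theta\,\{I^x,I^y\}$. The two anticommutators have equal norms and change $m$ by one and two units, respectively. Thus

$$
\|[I^z,Y]\|^2=(1+3\sin^2\theta)\|Y\|^2 .
$$

The cross term $\mathrm{Re}\langle[I^z,Y],[I_c^2,Y]\rangle$ is odd in the spin operators and vanishes by time reversal. Writing $\langle\cdot\rangle_A$ for the average over sites with weight $A_j^2$, we obtain

$$
\Lambda_\pm^2=(1+3\sin^2\theta)\big\langle(\omega\mp A/2)^2\big\rangle_A+\tfrac{88}{7}P^2,\qquad\Gamma^2=28P^2\sin^2\theta\,\langle A^2\rangle_A .
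$$

To evaluate these moments, we take $A(r)=A_0e^{-2r/a}$ and replace lattice sums by integrals with Zn density $n=42.0$ nm$^{-3}$. This gives

$$
\sum_jA_j^2=\frac{\pi na^3}{8}A_0^2,\qquad\langle A\rangle_A=\frac{8}{27}A_0,\qquad\langle A^2\rangle_A=\frac18A_0^2 .
$$

The measured $\sigma$ then fixes $A_0$. At $\theta=13^\circ$ and $\tau=0.40$ µs, we have $M=2.87\times10^3$ µs$^{-4}$, $(\tau/T_Q)^4=2.29$, and the values below.

| $a$ (nm) | $A_0/2\pi$ (MHz) | $\Lambda_+$ (µs$^{-1}$) | $\Lambda_-$ (µs$^{-1}$) | $\Gamma$ (µs$^{-2}$) | $u$ | $\chi$ | $L$ |
|---|---|---|---|---|---|---|---|
| 1.7 | 4.25 | 5.09 | 11.11 | 12.7 | 0.303 | $\ge1.11$ | $\le0.35$ |
| 1.4 | 5.69 | 5.46 | 12.65 | 17.0 | 0.398 | $\ge0.83$ | $\le0.46$ |

The nearest Zn site is 0.321 nm from the donor. For these two radii, $A_{\max}/2\pi=2.9$ and 3.6 MHz, and Table I uses the larger value.

For site-dependent tensors, insert $Q_j=\bar Q+\delta Q_j$ into Eq. (4). The cross term vanishes because $\sum_jA_j^2\,\delta Q_j=0$. A traceless symmetric tensor that is invariant under a threefold rotation is axial, which proves Eq. (9).

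For isotropically distributed $\delta Q$, the five components with $\Delta m=-2,\dots,2$ have equal mean weight. On average, therefore, $\|[I^z,\delta Q]\|^2=2\|\delta Q\|^2$. For the axial part, $\|[I^z,\bar Q]\|^2=3\sin^2\theta\,\|\bar Q\|^2$. A relative rms size $\epsilon$ thus replaces $\sin^2\theta$ by $\sin^2\theta+2\epsilon^2/3$ in Eq. (5). The illustration in Sec. III uses $\epsilon=0.4$ and $\bar P=P$.

## Appendix D: High-Field Bounds

**Overlap of the nuclear eigenbases.** For one site, let $h(x)=h+xAI^z$ with $|x|\le1/2$. By Weyl's inequality, its eigenvalues $\varepsilon_m(x)$ are separated by at least $g(x)=\omega-w-xA>0$.

Choose the eigenvectors by parallel transport [19], so that $\langle m|\partial_xm\rangle=0$. Since $[AI^z,h(x)]=C$ for every $x$, we have for $n\ne m$

$$
\langle n|\partial_xm\rangle=\frac{\langle n|AI^z|m\rangle}{\varepsilon_m-\varepsilon_n}=\frac{\langle n|C|m\rangle}{(\varepsilon_m-\varepsilon_n)^2}.
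$$

Let $O_j=\sum_m|m,+\rangle\langle m,-|$ map the eigenbasis of $h^-$ to that of $h^+$. Integrating along the path gives

$$
\|O_j-1\|\le\|C_j\|\int_{-1/2}^{1/2}\frac{dx}{g(x)^2}=\frac{\|C_j\|}{(\omega-w)^2-A_j^2/4}. \tag{D1}
$$

We now rephase each $|m,+\rangle$ so that $\langle m,-|m,+\rangle\ge0$. This can only reduce $\|O_j-1\|^2=2(1-\mathrm{Re}\,\mathrm{tr}\,O_j)$. Hence $f\sum_j\|O_j-1\|^2\le\eta$.

**Ideal echo.** The unitary $\tilde U=O_j^\dagger U_+O_j$ commutes with $U_-$, and $\|U_+-\tilde U\|\le2\|O_j-1\|$. Therefore $\|[U_+,U_-]\|\le4\|O_j-1\|$ and $\ell_j\le8\|O_j-1\|^2$. Summing over sites proves Eq. (11).

To see that the constant is attained, take $t=\pi/\omega$ and $\omega\to\infty$ in Eq. (B2). On components with $\Delta m=\pm1$, which dominate $C$ at small tilt, $F_\pm\to2/\pi$. This gives $\ell\simeq8\|C\|^2/\omega^4$.

**Arbitrary drive.** Fix an isotope configuration with nuclear Hilbert-space dimension $d$. Let $O=\bigotimes_jO_j$ over the occupied sites, and let $E=O-1$. Every $\mathrm{tr}\,O_j$ lies in $[0,1]$, so

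$$
\|E\|^2=2\Big(1-\prod_j\mathrm{tr}\,O_j\Big)\le\sum_{j\ \text{occupied}}\|O_j-1\|^2 .
$$

The isotope average of $\|E\|^2$ is therefore at most $\eta$.

Transform Eq. (1) with $G=|{\uparrow}\rangle\langle{\uparrow}|\otimes O+|{\downarrow}\rangle\langle{\downarrow}|\otimes1$. This unitary commutes with the initial state and with the readout projector. We find $G^\dagger HG=H_0+H_1$, where

$$
H_1=\tfrac12\big[\Omega(t)|{\uparrow}\rangle\langle{\downarrow}|\otimes E^\dagger+\text{h.c.}\big].
$$

The remainder $H_0$ is diagonal in the nuclear basis $|\mathbf m,-\rangle$. For each $\mathbf m$, it describes a driven spin with the static detuning $\Delta+\sum_j(\varepsilon^+_{j,m_j}-\varepsilon^-_{j,m_j})$. This ensemble defines $p_0$.

Let $\rho_0(s)$ be the state evolved forward under $H_0$, and let $\Pi_0(s)$ be the readout projector evolved backward under $H_0$. Let $\mathcal U$ be the full propagator and $\mathrm{Tr}$ the unnormalized trace. Applying Duhamel's formula twice gives the exact identity

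$$
\begin{aligned}
p-p_0={}&-i\int ds\,\mathrm{Tr}\big(\Pi_0(s)[H_1(s),\rho_0(s)]\big)\\
&-\iint_{s'<s}ds\,ds'\,\mathrm{Tr}\big([\Pi_0(s),H_1(s)]\,\mathcal U(s,s')\,[H_1(s'),\rho_0(s')]\,\mathcal U^\dagger(s,s')\big).
\end{aligned}
$$

Both $\rho_0$ and $\Pi_0$ are diagonal in $\mathbf m$, so the first term involves only the elements $E_{\mathbf{mm}}$. Each of these rotates a Bloch vector at the rate $|\Omega||E_{\mathbf{mm}}|$, and so changes a population at no more than half that rate. The mean of $|E_{\mathbf{mm}}|$ is $1-\mathrm{tr}\,O=\|E\|^2/2$. The first term is thus at most $\Phi\|E\|^2/4$ in magnitude.

In the second term, $\Pi_0$ and $d\,\rho_0$ are projectors. Taking a commutator with a projector cannot increase the Hilbert–Schmidt norm. Also, $\mathrm{Tr}\,H_1^2/d=|\Omega|^2\|E\|^2/2$. By the Cauchy–Schwarz inequality, the integrand is at most $|\Omega(s)||\Omega(s')|\,\|E\|^2/2$ in magnitude. The time-ordered integral is therefore at most $\Phi^2\|E\|^2/4$.

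Adding the two terms and averaging over isotopes proves Eq. (12).

## Appendix E: CPMG Bound

The proof conjugates one branch into the other by a unitary close to the identity. This is in the spirit of the all-time stability bounds of Ref. [20], and the estimate of the unitary is of Davis–Kahan type [21].

For one site, set $U_\pm=e^{-ih^\pm\delta/2}$, $W_a=U_-U_+$, and $W_b=U_+U_-$. One branch applies $W_a,W_b,W_a,\dots$ in successive intervals of length $\delta$. The other applies $W_b,W_a,W_b,\dots$. Shift $h$ by a constant so that $\|h\|_\infty\le D/2$, which gives both branches the same phase. Let $\Theta=D\delta/2<\pi/2$.

**Location of the spectra.** Pass to the interaction picture of the switched term $\pm AI^z/2$. Its propagator returns to the identity at the end of each interval. Both $W_a$ and $W_b$ are therefore generated, over a time $\delta$, by unitary conjugates of $h$.

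Under such an evolution, a unit vector traces a path of length at most $\Theta$ per interval. The geodesic distance on the unit sphere from $\psi$ to $e^{i\phi}\psi$ is $|\phi|$ for $|\phi|\le\pi$. The eigenphases of $W_b$ thus lie in $[-\Theta,\Theta]$, and those of $W_bW_a$ lie in $[-2\Theta,2\Theta]$. The principal square root $R=(W_bW_a)^{1/2}$ has eigenphases in $[-\Theta,\Theta]$.

**Conjugating the branches.** Define the unitary $K=W_aR^{-1}$, so that $W_a=KR$ and $W_b=RK^{-1}$. After $N$ pulses, the two propagators are

$$
(W,W')=\begin{cases}(R^N,\ KR^NK^{-1}), & N\text{ even},\\ (KR^N,\ R^NK^{-1}), & N\text{ odd}.\end{cases}
$$

In both cases, $\|W-W'\|\le2\|K-1\|$.

**Size of $K-1$.** Since $R=W_bK$,

$$
W_b(K-1)+(K-1)R=W_a-W_b .
$$

Take matrix elements between eigenvectors of $W_b$ on the left and eigenvectors of $R$ on the right. Each element of $K-1$ is then multiplied by $e^{i\phi}+e^{i\phi'}$, with $|\phi|,|\phi'|\le\Theta$. This factor has modulus at least $2\cos\Theta$. It follows that

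$$
\|W-W'\|\le2\|K-1\|\le\frac{\|W_a-W_b\|}{\cos\Theta}.
$$

Squaring and summing over sites gives the first inequality in Eq. (13). The second follows from Eq. (6).

## References

1. V. Niaouris *et al.*, Phys. Rev. B **105**, 195202 (2022).
2. E. R. Hansen *et al.*, "Isolation of single donors in ZnO," arXiv:2310.05806.
3. X. Linpeng *et al.*, Phys. Rev. Applied **10**, 064061 (2018).
4. J. Tribollet, Eur. Phys. J. B **72**, 531 (2009).
5. E. R. Hansen, D.-R. Wu, Y. Li, Y. Silani, J. Falson, Y. Kozuka, M. Kawasaki, Y. Ping, and K.-M. C. Fu, "Coherent microwave control of optically addressable donor qubits in ZnO," arXiv:2606.19016.
6. W. B. Mims, Phys. Rev. B **5**, 2409 (1972).
7. H. L. Flanagan and D. J. Singel, J. Chem. Phys. **87**, 5606 (1987).
8. E. Welander *et al.*, "Influence of nuclear quadrupole moments on electron spin coherence in semiconductor quantum dots," arXiv:1405.1329.
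9. A. Bechtold *et al.*, Nat. Phys. **11**, 1005 (2015).
10. T. Botzem *et al.*, Nat. Commun. **7**, 11170 (2016).
11. R. Stockill *et al.*, Nat. Commun. **7**, 12745 (2016).
12. L. Zaporski *et al.*, Nat. Nanotechnol. **18**, 257 (2023).
13. S. Zhang *et al.*, "Deep spin defects in zinc oxide for high-fidelity single-shot readout," arXiv:2502.00551.
14. T. J. Bastow and S. N. Stuart, Phys. Status Solidi B **145**, 719 (1988); for 4.2 K, G. J. Perlow, W. Potzel, R. M. Kash, and H. de Waard, J. Phys. Colloques **35**, C6-197 (1974).
15. P. Hu and S. R. Hartmann, Phys. Rev. B **9**, 1 (1974).
16. K. Khodjasteh, J. Sastrawan, D. Hayes, T. J. Green, M. J. Biercuk, and L. Viola, Nat. Commun. **4**, 2045 (2013).
17. T. H. Taminiau *et al.*, Phys. Rev. Lett. **109**, 137602 (2012).
18. G. S. Uhrig and D. A. Lidar, Phys. Rev. A **82**, 012301 (2010).
19. T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
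20. D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Phys. Rev. Lett. **126**, 150401 (2021).
21. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
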